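\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setenumerate[1]{label=(\arabic*),font=\upshape}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Sf}{sf}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{{\C\ell}}
\newcommand{\DK}{D\!K}
\newcommand{\KK}{K\!K}
\newcommand{\hox}{\,\hat\otimes\,}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calW}{\mathcal{W}}
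\newcommand{\wh}{\widehat}

\title{The Robbin--Salamon theorem in real Hilbert $C^*$-modules\\ via a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the real Robbin--Salamon theorem of Bourne, Carey, van den Dungen and Rennie, which equates a spectral flow with a Fredholm index in the Van Daele $K$-theory of a $\sigma$-unital $C^*$-algebra. The index is the spectral flow produced by a mass term, and a quarter turn exchanging mass and time deforms this massive path into the given one. The proof uses no Kasparov theory and no smoothing of the path. The resolvents of the path must be norm-continuous as maps into the common domain, as they are in the results on which the original proof relies. We show by example that the theorem is false under the weaker continuity printed in its original statement.
\end{abstract}

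{\small Keywords: spectral flow, Fredholm index, Hilbert $C^*$-modules, Van Daele $K$-theory, rotation trick}

\tableofcontents

\parindent=0.0in
\parskip=0.05in

\section{Introduction}

Atiyah, Patodi and Singer \cite[\S7]{APS} observed that the spectral flow of a family of self-adjoint elliptic operators $D_t$ is the index of $\partial_t+D_t$. Robbin and Salamon \cite{RS} established this for abstract paths of operators with a common, compactly embedded domain. On real Hilbert spaces with Clifford symmetries, the setting of Atiyah and Singer \cite{AS}, there are versions by Ebert \cite{Ebert} for families of Dirac-type operators and by Bourne, Carey, Lesch and Rennie \cite{BCLR} for abstract paths. For versions over complex operator algebras and the relation to the Kasparov product, see \cite{Wahl,AW,KL,vdD19,vdD24}.

Bourne, Carey, van den Dungen and Rennie \cite{BCDR} recently defined an index and a spectral flow for $\Cl_{r,s}$-anti-linear skew-adjoint Fredholm operators on a Real Hilbert $A$-module. Their Robbin--Salamon theorem \cite[Theorem 9.5]{BCDR} is the identity
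\begin{equation}\label{eq:main}
 \calM_{1,1}\big(\Sf_{r,s+1}(\{T_t\}_{t\in[0,1]})\big)
 =\Index_{r+1,s+2}\begin{pmatrix}\partial_t&T_\bullet\\ T_\bullet&-\partial_t\end{pmatrix}
 \in\DK(A\otimes\Cl_{r+1,s+2}),
\end{equation}
where $\DK$ is Van Daele $K$-theory and $\calM_{1,1}$ is Clifford stability. The purpose of this paper is to prove \eqref{eq:main} directly from the definitions.

The arguments of \cite{RS,BCLR} go through an axiomatic characterisation of spectral flow on Hilbert spaces, and that of \cite{Ebert} through a reduction to one computable case. For modules, \cite{BCDR} passes to $\KK$-theory and identifies the operator in \eqref{eq:main} with a Kasparov product by the argument of \cite[Theorem 5.15]{vdD19}. That argument combines Kucerovsky's criterion for differentiable potentials, a relative index theorem and a smoothing of the potential. One must then compare the Bott maps of $\KK$ and $\DK$ \cite[Appendix D]{BCDR}. None of these steps is needed here. The only $K$-theory we quote consists of the maps that occur in the statement of \eqref{eq:main}, and we use no result of \cite{BCDR}.

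Write $D$ for the operator in \eqref{eq:main} and $\omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The proof has two steps, both explicit homotopies.

\paragraph{The index as a spectral flow}
After recalling Van Daele $K$-theory in \S\ref{sec:DK}, we show in \S\ref{sec:sf} that the index of $D$ is the spectral flow of $m\mapsto D+m\omega$. This holds for any skew-adjoint Fredholm operator with an extra Clifford symmetry. The path is the suspension map of Atiyah and Singer \cite{AS}. It is also used in \cite{Ebert} to compare index and spectral flow, and in lattice index theory \cite{Aoki}.

\paragraph{The rotation}
The potential of $D+m\omega$ is a function on the $(t,m)$-plane which is invertible outside a bounded set. In \S\ref{sec:RS} we rotate this function through a right angle. Afterwards $T$ depends only on $m$, and the mass depends only on $t$. The variables separate, and the original path reappears on the one-dimensional kernel of an ordinary differential operator.

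The idea is borrowed from Atiyah's rotation trick for Bott periodicity \cite[\S1]{Atiyah}; see also \cite[\S5]{Kasparov}. The kernel is the zero mode of Jackiw and Rebbi \cite{JR}, which is used for an index computation in \cite{FFMOYY}. The one analytic lemma is proved by the usual patching of resolvents, as in \cite{AW,vdD19}. Our contribution is to carry out the rotation on the operator itself, where it needs no differentiability.

\paragraph{The continuity hypothesis}
Let $W\subset X$ be the common domain of the $T_t$. As printed, \cite[Assumption 9.2]{BCDR} asks that $(1+T_t)^{-1}$ be norm-continuous as a map $X\to X$. The results of \cite{vdD19} invoked in its proof assume norm-continuity as a map $X\to W$. In Appendix \ref{sec:gap} we show that \eqref{eq:main} is \emph{false} under the printed hypothesis, even when both sides are defined. We therefore prove it with continuity into $W$. We make no other restriction on the algebra, the module, the signature $(r,s)$ or the path.

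\subsection*{Notation and conventions}

\begin{itemize}
\item $A$ is an ungraded $\sigma$-unital Real $C^*$-algebra. Hilbert $A$-modules are Real, ungraded and countably generated. The adjointable and compact operators on $X$ are $\End_A(X)$ and $\End^0_A(X)$, and $q$ is the quotient map by the compacts.

\item An ungraded representation of $\Cl_{r,s}$ is given by anti-commuting Real unitaries $e_1,\dots,e_r$, $f_1,\dots,f_s$ with $e_j^*=e_j$ and $f_k^*=-f_k$. The graded algebra $\Cl_{r,s+1}$ has self-adjoint generators $\gamma_1,\dots,\gamma_r$ and skew-adjoint generators $\rho=\rho_1,\rho_2,\dots,\rho_{s+1}$. We put $\Cl_{r+1,s+1}=\Cl_{r,s+1}\hox\Cl_{1,0}$ and call the new generator $\gamma$. The generators of $\Cl_{1,1}$ are $\gamma$ and $\rho'$. Tensor signs are often omitted.

\item We use the Real matrices
$\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\omega=\sigma_1\sigma_3$.

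\item For regular operators see \cite[Chapters 9--10]{Lance}. A densely defined skew-symmetric operator $T$ is regular and skew-adjoint if $\lambda\pm T$ are surjective for some $\lambda>0$. Such a $T$ is invertible if it is bounded below, because $(\lambda+T)^{-1}$ then stays bounded as $\lambda\to0$. If $T'$ is another such operator with the same domain, then $(1+T')(1+T)^{-1}$ is adjointable: it is bounded by the closed graph theorem and has a densely defined adjoint.

\item A regular skew-adjoint $T$ is \emph{Fredholm} if the normal element $q(T(1+T)^{-1})$ is invertible. Equivalently, its bounded transform is invertible modulo compacts, or $\|q((1+T)^{-1})\|<1$. We write $\calF^{r,s}(X)$ for the Real regular skew-adjoint Fredholm operators that anti-commute with all $e_j$ and $f_k$.

\item A family of regular skew-adjoint operators is \emph{gap-continuous} if $(1+T)^{-1}\in\End_A(X)$ is norm-continuous. Then $g(T)$ is norm-continuous for every $g\in C_0(i\R)$. Adding a norm-continuous family of bounded skew-adjoint operators preserves gap-continuity. A \emph{path} in $\calF^{r,s}(X)$ is a gap-continuous family over a compact interval with invertible endpoints. A \emph{homotopy} is a jointly gap-continuous family of paths.
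\end{itemize}

\section{Van Daele \texorpdfstring{$K$}{K}-theory}\label{sec:DK}

In this section we list the facts that we take from \cite{vD1,vD2} and \cite[\S2]{BKR}.

Let $I$ be a graded ideal in a unital graded Real $C^*$-algebra $B$. Two Real odd self-adjoint unitaries (OSUs) $x,y\in B$ with $x-y\in I$ define a class
\[
 [x,y]\in\DK(I),
\]
the image of $[x]-[y]$ under excision \cite[Proposition 2.4]{BKR}. This class is natural, it vanishes if $x=y$, and it is invariant under norm-continuous deformations through such pairs. A common direct summand of $x$ and $y$ may be removed.

For an OSU $x$, define the even unitary
\[
 \nu(x,t)=\cos(\pi t/2)+\sin(\pi t/2)\,x\gamma\in B\hox\Cl_{1,0}.
\]
Conjugation by $\nu(x,t)$ rotates the plane spanned by $\gamma$ and $x$:
\begin{equation}\label{eq:nu}
 \Ad_{\nu(x,t)}\gamma=\cos(\pi t)\gamma+\sin(\pi t)x,\qquad
 \Ad_{\nu(x,t)}x=\cos(\pi t)x-\sin(\pi t)\gamma .
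\end{equation}
If $b$ is Real, odd and self-adjoint and anti-commutes with an OSU $e$, then
\[
 Y_e(b):=-\cos(\pi b)\,e-\sin(\pi b)
\]
is an OSU. It equals $e$ when $b^2=1$.

\paragraph{Bott periodicity}
With $SI=C_0((0,1),I)$, there is a natural isomorphism \cite[\S2]{vD2}
\begin{equation}\label{eq:bott}
 \beta\colon\DK(I)\to\DK(SI\hox\Cl_{1,0}),\qquad
 \beta[x,y]=\big[\,t\mapsto\Ad_{\nu(x,t)\nu(y,-t)}\gamma,\ \gamma\,\big].
\end{equation}

\paragraph{Clifford stability}
With $p=\frac12(1+\gamma\rho')$, there is a natural isomorphism \cite[Lemma 2.3]{BKR}
\begin{equation}\label{eq:stab}
 \calM_{1,1}\colon\DK(I)\to\DK(I\hox\Cl_{1,1}),\qquad
 \calM_{1,1}[x,y]=[\,px+(1-p)y,\ y\,].
\end{equation}
These two formulae are often written with the basepoint moved between $\gamma$ and $y$ by \eqref{eq:nu}. They pass from unital algebras to ideals by naturality, using the split extension $0\to I\to\{(b,b'):b-b'\in I\}\to B\to0$.

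\paragraph{Boundary map}
The map $\delta\colon\DK(B/I)\to\DK(I\hox\Cl_{1,0})$ sends $[x]-[y]$ to $[Y_\gamma(\tilde x),Y_\gamma(\tilde y)]$, where $\tilde x,\tilde y$ are Real odd self-adjoint lifts of norm one \cite[Proposition 3.4]{vD2}.

\paragraph{Morita invariance}
For a graded algebra $C$, the map $\calM_X\colon\DK(\End_A^0(X)\otimes C)\to\DK(A\otimes C)$ is induced by $\End^0_A(X)\subset\End^0_A(X\oplus\ell^2(A))\cong A\otimes\mathcal K$ and stability. It is an isomorphism if $X$ is full \cite[Lemma 2.6]{BKR}. It is compatible with inclusions of direct summands, and by naturality it commutes with $\beta$ and $\calM_{1,1}$.

\section{Index and spectral flow on Real Hilbert modules}\label{sec:sf}

In this section we write the definitions of \cite{BCDR} as explicit formulae, and then express the index as a spectral flow.

\subsection{Definitions and basic properties}

Let $X$ carry a representation of $\Cl_{r,s}$, and consider the even projection
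\[
 P=P^{r,s}=\prod_{j=1}^r\tfrac12(1+e_j\otimes\rho\gamma_j)\prod_{k=1}^s\tfrac12(1+f_k\otimes\rho\rho_{k+1})
 \in\End_A(X)\otimes\Cl_{r,s+1}.
\]
We work in $B=P(\End_A(X)\otimes\Cl_{r,s+1})P$ with the ideal $I=P(\End^0_A(X)\otimes\Cl_{r,s+1})P$. When applying $\calM_X$, we suppress the inclusion of this corner. If $F\in\End_A(X)$ is Real, skew-adjoint and anti-commutes with the $e_j$ and $f_k$, then $F\otimes\rho$ commutes with $P$. So $\wh F:=P(F\otimes\rho)\in B$ is odd and self-adjoint, and
\begin{equation}\label{eq:hat}
 \wh F^2=-PF^2,\qquad \cos(\pi\wh F)=P\cosh(\pi F),\qquad \sin(\pi\wh F)=P(\sinh(\pi F)\otimes\rho).
\end{equation}

A \emph{normalising function} for $T\in\calF^{r,s}(X)$ is a continuous odd non-decreasing function $\chi\colon i\R\to i\R$, with limits $\pm i$, such that $1+\chi(T)^2$ is compact. For a path we ask this for all $T_t$, and also that $\chi(T_t)^2=-1$ at the endpoints. In either case the normalising functions form a convex set.

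Every path or homotopy has a common normalising function. Indeed, by compactness $\|q((1+T)^{-1})\|$ is bounded away from $1$, and so is $\|(1+T)^{-1}\|$ at the endpoints. It therefore suffices that $\chi=\pm i$ outside a small neighbourhood of $0$. Since $1+\cosh(\pi\chi)$ and $\sinh(\pi\chi)$ lie in $C_0(i\R)$, \eqref{eq:hat} shows that
\begin{equation}\label{eq:cts}
 Y_\gamma\big(\wh{\chi(T)}\big)-\gamma\in I\hox\Cl_{1,0}
 \quad\text{is norm-continuous along gap-continuous families.}
\end{equation}
It vanishes at the endpoints of a path.

\begin{defn}[{\cite[\S3.2, \S7.1]{BCDR}}]\label{def:index}
For $T\in\calF^{r,s}(X)$, and for a path $\{T_t\}_{t\in[0,1]}$ in $\calF^{r,s}(X)$, put
\begin{align*}
 \Index_{r+1,s+1}(T)&=\calM_X\big[Y_\gamma\big(\wh{\chi(T)}\big),\gamma\big]\in\DK(A\otimes\Cl_{r+1,s+1}),\\
 \Sf_{r,s+1}(\{T_t\})&=\calM_X\,\beta^{-1}\big[\,t\mapsto Y_\gamma\big(\wh{\chi(T_t)}\big),\ \gamma\,\big]\in\DK(A\otimes\Cl_{r,s+1}).
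\end{align*}
Paths over other intervals are reparametrised affinely.
\end{defn}

By convexity, neither class depends on $\chi$. In \cite{BCDR} the index is written as
\[
 \calM_X\,\delta\big([q(\wh{\chi(T)}+(1-P)(J\otimes\rho))]-[q(J\otimes\rho)]\big)
\]
for a basepoint skew-adjoint unitary $J\in\calF^{r,s}(X)$. This is the class above, by the formula for $\delta$ and $Y_\gamma(J\otimes\rho)=\gamma$. The spectral flow is defined there as $\beta^{-1}$ of the index of the family operator on $SX$, which is our second formula. We shall not need a basepoint or ampleness of the representation.

\begin{lemma}\label{lem:sf}
The index and the spectral flow have the following properties.
\begin{enumerate}
\item[(H)] The index is constant along gap-continuous families over an interval, and homotopic paths have the same spectral flow.
\item[(Z)] A path of invertible operators has spectral flow zero. Adding such a path as a direct summand does not change the spectral flow.
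\item[(N)] If $J_0,J_1\in\calF^{r,s}(X)$ are unitaries and $J_1-J_0$ is compact, then
\[
 \Sf_{r,s+1}\big(\{(1-t)J_0+tJ_1\}_{t\in[0,1]}\big)=\calM_X[\wh J_1,\wh J_0].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Property (H) follows from \eqref{eq:cts}. For (Z), choose $\chi$ so that $\chi(T_t)^2=-1$ along the invertible path. That path then contributes a common summand $\gamma$ to both entries.

For (N), put $x=\wh J_1$ and $y=\wh J_0$. We may take $\chi$ to be the identity on $i[-1,1]$, so we must show that $\beta[x,y]=[\,t\mapsto Y_\gamma((1-t)y+tx),\gamma]$. The loop in \eqref{eq:bott} is the restriction of $Z(t_1,t_2)=\Ad_{\nu(x,t_1)\nu(y,-t_2)}\gamma$ to the diagonal of the unit square. Push the diagonal onto the two sides through $(0,1)$. By \eqref{eq:nu},
\[
 Z(0,t)=Y_\gamma((1-t)y),\qquad Z(t,1)=Y_\gamma(tx).
\]
We thus obtain $Y_\gamma$ of the broken line from $y$ through $0$ to $x$, and we straighten this line. Altogether this is a homotopy $z_\lambda(x,y)$ of loops based at $\gamma$, which agrees with $z_\lambda(y,y)$ modulo $SI\hox\Cl_{1,0}$. As $z_0(y,y)=z_1(y,y)=\gamma$, the pairs $(z_\lambda(x,y),z_\lambda(y,y))$ give the required deformation.
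\end{proof}

\subsection{The index as a spectral flow}

To read \eqref{eq:main}, one must identify $\Cl_{r,s+1}\hox\Cl_{1,1}$ with $\Cl_{r+1,s+2}$. This is a choice of orientation, which is left implicit in \cite{BCDR}. We fix it as
\begin{equation}\label{eq:orient}
 \gamma\mapsto\gamma,\qquad \gamma_j\mapsto-\gamma_j,\qquad \rho_k\mapsto-\rho_k,\qquad \rho'\mapsto-\rho_{s+2}.
\end{equation}
Without the minus signs, the proof below gives the index of $-D$ in place of that of $D$.

\begin{prop}[cf.\ \cite{AS}]\label{prop:mass}
Let $E$ carry a representation of $\Cl_{r,s+1}$ with last generator $f=f_{s+1}$. For $D\in\calF^{r,s+1}(E)$ and $M>0$,
\[
 \calM_{1,1}\big(\Sf_{r,s+1}(\{D+mf\}_{m\in[-M,M]})\big)=\Index_{r+1,s+2}(D).
\]
\end{prop}

\begin{proof}
As $(D+mf)^2=D^2-m^2$, the operator $D+mf$ is invertible for $m\neq0$, so we do have a path in $\calF^{r,s}(E)$. For small $\varepsilon>0$, the function $\chi(z)=z/\max\{\varepsilon,|z|\}$ normalises $D$. The operators
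\[
 D\big(1-\lambda+\lambda\max\{\varepsilon,|D|\}\big)^{-1}\in\calF^{r,s+1}(E),\qquad\lambda\in[0,1],
\]
join $D$ to $F=\chi(D)$. They are gap-continuous, since their resolvents are given by a continuous function on $[0,1]\times i[-\infty,\infty]$. Our path is therefore homotopic to $\{F+mf\}$. Interpolating the coefficients linearly, it is homotopic to
\[
 F_t=\sin(\pi t)F-\cos(\pi t)f,\qquad t\in[0,1].
\]

The operators
\[
 J_t=\cosh(\pi(1-t)F)\,f+\sinh(\pi(1-t)F)
\]
are unitaries in $\calF^{r,s}(E)$ with $J_1=f$. Since $1+F^2$ is compact, so is $J_t-F_t$, and in particular so is $J_0+f$. Consider the homotopy
\[
 J_{\lambda t}-(1-t)(J_0+f),\qquad \lambda,t\in[0,1],
\]
whose endpoints $-f$ and $J_\lambda$ are invertible. For $\lambda=1$ this path is a compact perturbation of $\{F_t\}$ with the same endpoints, so it is linearly homotopic to $\{F_t\}$. For $\lambda=0$ it is the straight line from $-f$ to $J_0$. Put $e=\wh f$. Then $\wh J_0=Y_{-e}(-\wh F)$ by \eqref{eq:hat}, so (H) and (N) give
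\[
 \Sf_{r,s+1}(\{D+mf\})=\calM_E\big[Y_{-e}(-\wh F),-e\big].
\]

Now apply \eqref{eq:stab} and conjugate by $\nu(e,\frac12)$, which is connected to $1$ through even unitaries. By \eqref{eq:nu}, this conjugation sends $-e$ to $\gamma$ and $\gamma$ to $e$. It fixes $\wh F$ and $\rho'$. Hence
\[
 \calM_{1,1}\big[Y_{-e}(-\wh F),-e\big]=\big[\,p'Y_\gamma(-\wh F)+(1-p')\gamma,\ \gamma\,\big],
 \qquad p'=\tfrac12(1+e\rho').
\]
Under \eqref{eq:orient}, $p'$ becomes $P^{r,s+1}$ and $-p'\wh F$ becomes $P^{r,s+1}(F\otimes\rho)$. After removing the common summand $(1-p')\gamma$, we have the pair that defines $\Index_{r+1,s+2}(D)$.
\end{proof}

\section{The Robbin--Salamon theorem}\label{sec:RS}

In this section we deform the massive path of Proposition \ref{prop:mass} into the given path.

\begin{assump}\label{ass}
The module $X$ carries a representation of $\Cl_{r,s}$. The operators $T_t$, $t\in[0,1]$, are Real, regular and skew-adjoint, they anti-commute with the generators, and $T_0$ and $T_1$ are invertible. Moreover:
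\begin{enumerate}
\item all $T_t$ have the same domain $W$, and the inclusion of $W$, with the graph norm of $T_0$, into $X$ is compact;
\item the resolvents $(1+T_t)^{-1}\colon X\to W$ are norm-continuous in $t$.
\end{enumerate}
\end{assump}

Since inversion is continuous, (2) says exactly that $T_t\colon W\to X$ is norm-continuous. By (1) and (2), $\{T_t\}$ is a path in $\calF^{r,s}(X)$ with compact resolvents. We extend it to $\R$ by $T_t=T_0$ for $t\le0$ and $T_t=T_1$ for $t\ge1$.

\subsection{Operators on the line}

Put
\[
 E=X\otimes L^2(\R)\otimes\C^2,\qquad \calW=\big(L^2(\R,W)\cap\Dom\partial_t\big)\otimes\C^2.
\]
The algebraic tensor product $W\odot H^1(\R,\C^2)$ is dense in $\calW$, as one sees by applying $(1+T_0/n)^{-1}\otimes(1+\partial_t/n)^{-1}$. The operators $e_j\sigma_1$ and $f_k\sigma_1$ represent $\Cl_{r,s}$ on $E$, and $f_{s+1}=\omega$ extends this to $\Cl_{r,s+1}$.

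We centre the path by writing $V(u)=T_{(1+u)/2}$, so that $V(u)$ is $T_0$ for $u\le-1$ and $T_1$ for $u\ge1$. For continuous functions $u,v\colon\R\to\R$ that are constant on $(-\infty,0]$ and on $[1,\infty)$, define
\[
 L(u,v)=V(u(t))\,\sigma_1+\partial_t\,\sigma_3+v(t)\,\omega\colon\calW\to E .
\]
This operator is Real and skew-symmetric, and it anti-commutes with the generators of $\Cl_{r,s}$. The last two terms, $H_v=\partial_t\sigma_3+v\omega$, act on $L^2(\R,\C^2)$ and anti-commute with $\sigma_1$. If $V(u(t))=V$ does not depend on $t$, the cross terms therefore cancel on algebraic tensors, and by density
\begin{equation}\label{eq:pyth}
 \langle L(u,v)\psi,L(u,v)\psi\rangle=\langle V\psi,V\psi\rangle+\langle H_v\psi,H_v\psi\rangle,\qquad\psi\in\calW.
\end{equation}

\begin{lemma}\label{lem:line}
Let $L=L(u,v)$.
\begin{enumerate}
\item $L$ is regular and skew-adjoint, and it is gap-continuous in $(u,v)$ for the supremum norm. For $\phi\in C_c(\R)$, the operators $\phi(1\pm L)^{-1}$ are compact.
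\item $L$ is invertible if $v$ has no zero, or if $|u|\ge1$ everywhere.
\item $L$ is Fredholm if $u^2+v^2\ge1$ at $t=0$ and at $t=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $Q=V\sigma_1+\partial_t\sigma_3$ with $V=T_\tau$ fixed, and let $\lambda$ be real with $|\lambda|\ge1$. The operators $V$ and $\partial_t$ act on different tensor factors, so they have a joint functional calculus. Apply it to
\[
 (\lambda+a\sigma_1+b\sigma_3)^{-1}=\frac{\lambda-a\sigma_1-b\sigma_3}{\lambda^2+|a|^2+|b|^2},\qquad a,b\in i\R .
\]
This matrix has norm $(\lambda^2+|a|^2+|b|^2)^{-1/2}$. We obtain an inverse $(\lambda+Q)^{-1}\colon E\to\calW$ with
\begin{equation}\label{eq:res}
 \|(\lambda+Q)^{-1}\|\le|\lambda|^{-1},\qquad\|(1+V)(\lambda+Q)^{-1}\|\le1 .
\end{equation}
Its entries are norm limits of sums of operators $g(V)\otimes h(\partial_t)$ with $g,h\in C_0(i\R)$. Both $g(V)$ and $\phi h(\partial_t)$ are compact, so $\phi(\lambda+Q)^{-1}$ is compact.

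For general $u$, Assumption \ref{ass}(2) gives finitely many smooth real functions $\phi_j$ with bounded derivatives and $\sum\phi_j^2=1$, and operators $V_j=T_{\tau_j}$, such that
\[
 \big\|(V(u(t))-V_j)(1+V_j)^{-1}\big\|\le\tfrac12\qquad\text{for } t\in\operatorname{supp}\phi_j .
\]
With $R_j=(\lambda+V_j\sigma_1+\partial_t\sigma_3)^{-1}$ we have
\[
 \big(\lambda+L\big)\sum_j\phi_jR_j\phi_j
 =1+\sum_j\phi_j(V(u)-V_j)\sigma_1R_j\phi_j+\sum_j(\phi_j'\sigma_3+\phi_jv\omega)R_j\phi_j .
\]
The first sum on the right has norm at most $\frac12$, by \eqref{eq:res} and because $\psi\mapsto(\phi_j\psi)_j$ is an isometry. The second is $O(|\lambda|^{-1})$. So $\lambda+L$ is surjective for large $|\lambda|$, and $L$ is regular and skew-adjoint.

As $L$ and $Q$ have the same domain, $(1\pm L)^{-1}$ is $(1+Q)^{-1}$ times an adjointable operator. This gives the compactness. Finally, $1+L\colon\calW\to E$ is norm-continuous in $(u,v)$, and hence so is its inverse.

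(2) If $v$ has no zero, then it has constant sign and is bounded away from $0$. Since $L(u,0)$ anti-commutes with $\omega$,
\[
 \langle\omega\psi,L\psi\rangle+\langle L\psi,\omega\psi\rangle=2\langle\psi,v\psi\rangle ,
\]
so $L$ is bounded below. If $|u|\ge1$ everywhere, then $V(u(t))$ is constant and invertible, and $L$ is bounded below by \eqref{eq:pyth}.

(3) By (2), the constant-coefficient operators $L_k=L(u(k),v(k))$, $k=0,1$, are invertible. Choose smooth real functions $\phi_0$ and $\phi_1$, supported in $(-\infty,0]$ and $[1,\infty)$ respectively, such that $\phi=1-\phi_0-\phi_1$ has compact support. Then $R=\phi_0L_0^{-1}+\phi_1L_1^{-1}+(1+L)^{-1}\phi$ satisfies
\[
 LR-1=\phi_0'\sigma_3L_0^{-1}+\phi_1'\sigma_3L_1^{-1}-(1+L)^{-1}\phi ,
\]
which is compact by (1). Thus the normal element $q(L(1+L)^{-1})$ has the right inverse $q(R+LR)$, and so it is invertible.
\end{proof}

\subsection{The rotation}

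\begin{thm}[{cf.\ \cite[Theorem 9.5]{BCDR}}]\label{thm:RS}
Under Assumption \ref{ass}, the operator
\[
 D=T_\bullet\sigma_1+\partial_t\sigma_3=\begin{pmatrix}\partial_t&T_\bullet\\ T_\bullet&-\partial_t\end{pmatrix}
\]
with domain $\calW$ belongs to $\calF^{r,s+1}(E)$, and
\[
 \calM_{1,1}\big(\Sf_{r,s+1}(\{T_t\}_{t\in[0,1]})\big)=\Index_{r+1,s+2}(D)\in\DK(A\otimes\Cl_{r+1,s+2}).
\]
\end{thm}

\begin{proof}
Let $c(t)=2t-1$ on $[0,1]$, extended by the constants $\pm1$. Then $D=L(c,0)$, and $D$ anti-commutes with $\omega$, so $D\in\calF^{r,s+1}(E)$ by Lemma \ref{lem:line}. By Proposition \ref{prop:mass}, it suffices to show that $\{D+m\omega\}_{m\in[-3,3]}$ and $\{T_t\}$ have the same spectral flow.

For $\theta\in[0,\frac\pi2]$ and $m\in[-3,3]$, put
\[
 L_{\theta,m}=L(u,v),\qquad u=c\cos\theta+m\sin\theta,\qquad v=m\cos\theta-c\sin\theta .
\]
We check with Lemma \ref{lem:line} that this is a homotopy in $\calF^{r,s}(E)$. It is gap-continuous by part (1). At $t=0$ and $t=1$ we have $u^2+v^2=1+m^2$, so each $L_{\theta,m}$ is Fredholm by part (3). Now let $|m|=3$. If $\theta\le\frac\pi4$, then $|v|\ge3\cos\theta-\sin\theta>1$ everywhere. If $\theta\ge\frac\pi4$, then $|u|\ge3\sin\theta-\cos\theta>1$ everywhere. So the endpoints are invertible by part (2).

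The homotopy runs from $L_{0,m}=D+m\omega$ to
\[
 L_{\pi/2,m}=V(m)\sigma_1+H,\qquad H=\partial_t\sigma_3-c\,\omega=\sigma_3(\partial_t+c\,\sigma_1).
\]
On $L^2(\R,\C^2)$, the kernel of $H$ is spanned by the Real vector
\[
 g(t)=\exp\Big(-\int_0^tc\Big)\begin{pmatrix}1\\1\end{pmatrix},\qquad\sigma_1g=g .
\]
The potential of the Schr\"odinger operator $-H^2=-\partial_t^2+c^2-c'\sigma_1$ is bounded and equals $1$ outside $[0,1]$. Its essential spectrum is therefore $[1,\infty)$, and $H$ is bounded below on $g^\perp$.

The splitting $E=(X\otimes\C g)\oplus(X\otimes g^\perp)$ is preserved by $L_{\pi/2,m}$ and by $\Cl_{r,s}$. On the second summand, $L_{\pi/2,m}$ is invertible by \eqref{eq:pyth}. The first summand is $X$ with its original Clifford generators, and there $L_{\pi/2,m}=V(m)$, which is a reparametrisation of $\{T_t\}$. Properties (H) and (Z) complete the proof.
\end{proof}

\appendix

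\section{Problems with gap-continuous paths}\label{sec:gap}

In this appendix we show that Assumption \ref{ass}(2) cannot be replaced by norm-continuity of the resolvents in $\End_A^0(X)$, the condition printed in \cite[Assumption 9.2]{BCDR}. That assumption also asks for Wahl-continuity, which is weaker than gap-continuity. The path below is a variant of Fuglede's example separating the gap and Riesz topologies; compare \cite[Example 2.14]{BLP}. One negative eigenvalue escapes to infinity without crossing zero, and it does so quickly enough that the index still counts it.

\begin{prop}\label{prop:counter}
Let $A=\C$, $r=s=0$ and $X=\ell^2\otimes\C^2$, with entrywise complex conjugation. There is a gap-continuous path $\{T_t\}$ satisfying all of Assumption \ref{ass} except \textup{(2)}, such that $D=T_\bullet\sigma_1+\partial_t\sigma_3$ belongs to $\calF^{0,1}(E)$ and
\[
 \Sf_{0,1}(\{T_t\})=0,\qquad\Index_{1,2}(D)\neq0 .
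\]
\end{prop}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be the standard basis of $\ell^2$, and let $N\xi_n=n\xi_n$. On $I_n=[1-2^{1-n},1-2^{-n}]$, let the unit vector $\eta_t$ turn from $\xi_n$ to $\xi_{n+1}$ in their real span. Write $p_t$ for the projection onto $\eta_t$, and put $p_1=0$. Define
\[
 N_t=N-2N^{1/2}p_tN^{1/2},\qquad T_t=N_t\otimes\omega .
\]
Each $N_t$ is a bounded perturbation of $N$, so the domain $W$ is constant and compactly embedded. The operators $N_tN^{-1}$ are involutions of norm at most $1+2\sqrt2$. The graph norms are thus uniformly equivalent, and the natural domain of $D$ is $\calW$. We have
\[
 N_t^{-1}=N^{-1}-2N^{-1/2}p_tN^{-1/2},
\]
and the last term has norm at most $2/n$ on $I_n$. Hence $N_t^{-1}$ is norm-continuous on all of $[0,1]$. So $\{T_t\}$ is a gap-continuous path of invertible operators, and its spectral flow vanishes by (Z).

The straight line $T'_t=(1-t)T_0+tT_1$ satisfies Assumption \ref{ass}. It is the direct sum of a constant invertible operator and of $(2t-1)\omega$ on $\xi_1\otimes\C^2$. By (Z) and (N), its spectral flow is $\calM_{\C^2}[\omega\otimes\rho,-\omega\otimes\rho]$. This class is non-zero. Indeed, the OSUs in $M_{2k}(\C)\otimes\Cl_{0,1}$ are the elements $J\otimes\rho$ with $J$ real, orthogonal and skew-symmetric. The Pfaffian of $J$ is a homotopy invariant, it is multiplicative under direct sums, and it distinguishes $\omega$ from $-\omega$. By Theorem \ref{thm:RS}, the operator $D'=T'_\bullet\sigma_1+\partial_t\sigma_3$ has non-zero index.

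The difference $Z=D-D'$ is multiplication by $(T_t-T'_t)\sigma_1$. This function vanishes outside $[0,1]$ and has norm at most $2n+4$ on $I_n$. For $\psi\in\calW$ we have $\sup_t\|\psi(t)\|^2\le\|\psi\|^2+\|\partial_t\psi\|^2$. Since $\sum_n2^{-n}(2n+4)^2<\infty$, the map $Z\colon\calW\to E$ is the norm limit of its truncations to $I_1\cup\dots\cup I_n$. These are bounded multiplication operators of compact support, so they are compact on $\calW$ by Lemma \ref{lem:line}(1).

Thus $Z$ is skew-symmetric and relatively compact with respect to $D'$. On a Hilbert space, such perturbations preserve the domain, skew-adjointness and the Fredholm property \cite[Chapters IV--V]{Kato}. Hence $D'+\lambda Z$, $\lambda\in[0,1]$, is a gap-continuous family in $\calF^{0,1}(E)$. By (H), $\Index_{1,2}(D)=\Index_{1,2}(D')\neq0$.
\end{proof}

\end{document}
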